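\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Inversion of Quasinormal-Mode Spectra of Black Holes and Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static, spherically symmetric spacetimes are shown to be determined by
their quasinormal frequencies, listed by multipole, in two settings.
An asymptotically flat star, or a black hole surrounded by an arbitrary
smooth shell of matter, is fixed up to isometry by its scalar or axial
gravitational modes. The modes of high multipoles in any thin sector below
the real axis suffice. A black hole with a cosmological horizon, the two
horizons being analytic and at different temperatures, is fixed up to scale
by its modes and its Hawking temperature, without use of field equations.
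The temperature cannot be omitted from the data. Isospectral black holes
whose two temperatures are interchanged do exist; all such pairs are found,
and each is related by one supersymmetry transformation acting on all
multipoles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}

Waves on a black-hole or stellar background escape, and ring down at the
complex frequencies of the quasinormal modes (QNMs). Spectroscopy of such
objects rests on the expectation that the frequencies identify the
background. Leung {\em et al.}~\cite{leung} raised this question of
inversion for one-dimensional open systems and found an obstruction: a
supersymmetry (SUSY) transformation generated by a total-transmission mode
(TTM) changes the potential but none of its frequencies. For potentials of
finite support the problem has since been settled. The spectrum determines
the potential on a half line, and on the full line it does so up to
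essentially one choice of sign for each TTM~\cite{zworski,korotyaev}. An
extension to P\"oschl--Teller tails takes the TTMs as further
data~\cite{arrigoni}.

Less is known for spacetimes. The parameters of a Schwarzschild--de~Sitter
or Kerr--de~Sitter metric can be recovered locally from a few
modes~\cite{param}. The recovery of unknown metric {\em functions\/} has
been studied numerically and in the WKB approximation, where the answer is
in general not unique~\cite{volkel}; nor does the formal expansion about the
photon sphere fix the metric~\cite{lobos}. Uniqueness theorems are available
for Dirac waves between two horizons, but their data include reflection
amplitudes with their phases~\cite{daude}. These phases are just what the
spectrum appears to lack.

This paper proves that the spectrum does determine a static, spherically
symmetric background, in two settings. In both, the metric is arbitrary over
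a finite radial range: it need not be analytic there, or close to a known
solution, and it may have any number of photon spheres. There are three main
results.

First, an asymptotically flat star, or a black hole surrounded by a shell of
matter, is determined up to isometry by its QNMs
(Theorem~\ref{th:flat}, Section~\ref{sect:flat}). The mass need not be
given. No information about the branch cut of the Green's function is
needed, and $o(\ell)$ modes may be discarded from the $\ell$th multipole.
The reason is that each edge of the matter creates a string of modes whose
number is proportional to $\ell$, and these sample the reflection amplitudes
densely enough to fix the interior.

Secondly, a black hole with a cosmological horizon is determined up to scale
by its QNMs and its temperature, provided that the two horizons are at
different temperatures (Theorem~\ref{th:ds}, Section~\ref{sect:ds}). Here no
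vacuum region is assumed. The missing phase is recovered at the first
imaginary frequency where incoming and outgoing waves coincide at the colder
horizon.

Thirdly, the same analysis finds all isospectral pairs whose two
temperatures are interchanged. They form a family with one free function,
and are all SUSY partners.

Section~\ref{sect:form} sets up the formalism. Section~\ref{sect:ex} gives
examples, one of which shows that the temperature is really needed, and
Section~\ref{sect:disc} lists what remains open.

\subsection{Quasinormal modes}
\label{subsect:qnm}

In terms of the tortoise coordinate $x$, the metric is
\begin{equation}
ds^2=N(x)\,(-dt^2+dx^2)+r(x)^2\,d\Omega^2 ,
\end{equation}
with $N$ and $r$ smooth and positive. A wave of spin $s$, multipole
$\ell\ge s$ and time dependence $e^{-i\omega t}$ obeys
\begin{equation}
-\psi''+V\psi=\omega^2\psi ,\qquad V=\lambda W+U ,
\label{eq:kg}
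\end{equation}
where
\begin{equation}
\lambda=(\ell+s)(\ell+1-s) ,\qquad W=N/r^2 ,\qquad
U=\rho''/\rho ,\qquad \rho=r^{1-s} .
\label{eq:WU}
\end{equation}
Here $s=0$ is a massless scalar field and $s=1$ a Maxwell field. The case
$s=2$ describes axial gravitational waves when these do not couple to the
matter, as for a perfect fluid~\cite{chand}. We fix $s$ and consider three
classes of backgrounds.

(a) A {\em dirty black hole\/}~\cite{dirty} has $x\in\mathbb R$ and is a
vacuum solution outside a finite interval. By Birkhoff's theorem, near
$x=+\infty$ it is a Schwarzschild metric, whose mass $M_+$ we take to be
positive, with $N\to1$. Near the horizon $x=-\infty$ it is a constant
multiple of a Schwarzschild metric of some mass $M_->0$. Thus $(W,U)$ agrees
near $\mp\infty$ with a translate of the Schwarzschild pair of mass $M_\mp$.
These two translates, defined on all of $\mathbb R$, will be called the
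inner and outer {\em references}.

(b) A {\em star\/} has the same exterior, but a regular centre at finite
$x$. In this case two bounded derivatives of $N$ and $r$ suffice away from
the centre, so that the density may jump at the surface.

(c) A {\em black hole with a cosmological horizon\/} has $x\in\mathbb R$.
Near $x=\pm\infty$, both $N$ and $r$ are convergent power series in
$y=e^{-2\kappa_\pm|x|}$, with $r>0$ and a simple zero of $N$ at $y=0$. This
says that the horizons are analytic, with surface gravities $\kappa_\pm>0$
and temperatures $\kappa_\pm/2\pi$. We require $r(-\infty)\ne r(+\infty)$;
the smaller horizon is the event horizon, and its temperature is that of the
black hole.

Let $f$ and $g$ be the solutions of (\ref{eq:kg}) with
$f\sim e^{-i\omega x}$ at $-\infty$ and $g\sim e^{i\omega x}$ at $+\infty$,
defined for $\im\omega>0$ and continued analytically. For a star, $f$ is
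instead the solution regular at the centre, normalized independently of
$\omega$. With $[\phi,\psi]=\phi'\psi-\phi\psi'$, the QNM frequencies are
the zeros of
\begin{equation}
J=[f,g] ,
\end{equation}
always counted with multiplicity. In classes (a) and (b) we use only the
continuation to $|\arg\omega|<\pi/4$. There $g$ is the solution that decays
along $x=X+te^{i\pi/4}$ as $t\to\infty$, with $X$ large, and in class (a)
$f$ decays along the opposite ray. In class (c), $f$ and $g$ can have poles
on the negative imaginary axis, and the QNMs are the zeros of the entire
function
\begin{equation}
\hat J=\frac{J}{\Gamma(1+\mu/\kappa_-)\,\Gamma(1+\mu/\kappa_+)} ,
\qquad \mu=-i\omega .
\label{eq:Jhat}
\end{equation}
This is the usual condition of regularity at both future horizons.

\section{Formalism}
\label{sect:form}

\subsection{Reflection amplitudes}

For any function of $\omega$ write $\bar X(\omega)=X(\omega^*)^*$. Then
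$\bar f$ and $\bar g$ are the incoming solutions. For a black hole put
$B=[\bar f,g]$, so that $\bar B=[f,\bar g]$. Since
$[\bar f,f]=[g,\bar g]=2i\omega$,
\begin{equation}
J\bar J=B\bar B+4\omega^2 .
\label{eq:unit}
\end{equation}
Up to constant phases, the left and right reflection amplitudes and the
transmission amplitude are $L=B/J$, $R=\bar B/J$ and $T=2\omega/J$. Hence
\begin{equation}
S\equiv\bar J/J=LR+T^2 .
\label{eq:S}
\end{equation}
For a star we define $R=[f,\bar g]/[f,g]$ in the same way, and then $S=R$.

The function $J$ has no zeros in the open first quadrant $Q$, by
self-adjointness, or on the positive real axis, by conservation of flux.
All these amplitudes are therefore holomorphic where they are defined in
$Q$, and the zeros of $S$ there are the complex conjugates of the QNM
frequencies.

\subsection{Large multipoles}

The rest of this Section concerns classes (a) and (b). Put
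$\nu=\ell+\frac12=1/h$ and $\omega=z/h$. Then
\begin{equation}
h^2\psi''=(p^2+h^2U_0)\,\psi ,\qquad p=\sqrt{W-z^2} ,
\end{equation}
with $U_0=U-(s-\frac12)^2W$. We use the Liouville--Green
theorem~\cite{olver} in the following form. Consider a real or complex path
on which $p$ is bounded away from zero, $\re(p\,dx)\ge0$, and $W''$, $W'^2$
and $U_0$ are integrable. Along it there are solutions
\begin{equation}
\psi_\pm=p^{-1/2}\exp\Big(\pm\frac1h\int^xp\,dx\Big)\,[1+O(h)] ,
\qquad h\psi_\pm'/\psi_\pm=\pm p+O(h) .
\label{eq:wkb}
\end{equation}
The relative error of $\psi_+$ vanishes at the start of the path, and that
of $\psi_-$ at its end. Apply this on the rays $\pm(X+te^{i\pi/4})$ and then
use Gronwall's inequality. It follows that the outgoing solutions and their
derivatives at fixed $x$ are $O(e^{C/h})$, locally uniformly in
$|\arg z|<\pi/8$.

Let $X$ be a sequence of holomorphic functions of $z$, indexed by $\ell$,
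which obeys such a bound on some domain. Along a subsequence, $h\log|X|$
either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$
and almost everywhere to a subharmonic function~\cite{horm}. We call the
limit the {\em rate\/} $\Phi[X]$. Only finitely many rates occur in any
argument, so one subsequence serves for all. Relations between rates are
meant almost everywhere, and subharmonicity in the sense of distributions.
There are two rules.

(i) $\Phi[XY]=\Phi[X]+\Phi[Y]$, and $\Phi[X+Y]\le\max(\Phi[X],\Phi[Y])$,
with equality wherever $\Phi[X]\ne\Phi[Y]$.

(ii) Suppose that neither rate is $-\infty$, and that on each compact set
all but $o(\ell)$ of the zeros of $Y$ are zeros of $X$. Then
$\Phi[X]-\Phi[Y]$ is subharmonic. Indeed, the Laplacian of $h\log|X|$ is
$2\pi h$ times the counting measure of the zeros.

For $z\in Q$ choose $\re p>0$; then $\im p<0$, and (\ref{eq:wkb}) holds on
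the real $x$-axis. This gives
\begin{align}
a(x)&\equiv-2\Phi[f(x)]=-2\re\Big[-izx+\int_{-\infty}^x(p+iz)\,dx'\Big] ,
\nonumber\\
b(x)&\equiv-2\Phi[g(x)]=-2\re\Big[\,izx+\int_x^\infty(p+iz)\,dx'\Big] ,
\nonumber\\
u&\equiv\Phi[J]=\re\int_{-\infty}^\infty(p+iz)\,dx .
\label{eq:abu}
\end{align}
For stars only $b$ is needed. These functions are harmonic in $z\in Q$. As
$x$ increases, $a$ strictly decreases and $b$ strictly increases, while
$a(x)+b(x)=-2u$. Therefore
\begin{equation}
a(x)+b(x')>-2u=\Phi[T^2]\qquad\mbox{if } x<x' .
\label{eq:Tsmall}
\end{equation}
They also extend continuously to real $z>0$, where
\begin{equation}
a(x)=-2I(-\infty,x) ,\quad b(x)=-2I(x,\infty) ,\quad u=I(-\infty,\infty) ,
\qquad I(x,x')\equiv\int_x^{x'}\sqrt{(W-z^2)_+}\,dx'' .
\label{eq:I}
\end{equation}
Here $X_+=\max(X,0)$. By Abel inversion, the tunnelling integral $I(x,x')$
as a function of $z$ determines the length of $\{W>w\}\cap(x,x')$ for every
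$w>0$.

One more consequence of (\ref{eq:wkb}) will be used. Let $z$ lie in a
compact part of $Q$, and let a solution $\psi\not\equiv0$ have
$\im(\psi^*\psi')\le0$ at $x_0$. Then $h\psi'/\psi$ stays away from $-p$ at
$x_0$, since $\im(-p)>0$. So the $\psi_-$ component of $\psi$ at $x_0$ is at
most a constant times its $\psi_+$ component, and for fixed $x>x_0$,
\begin{equation}
\psi'/\psi=\psi_+'/\psi_++O(e^{-c/h}) ,\qquad c>0 .
\label{eq:grow}
\end{equation}
This applies to a solution with a node at $x_0$. It also applies to $f$, for
black holes and stars alike, because
$\im(f^*f')=-\im(\omega^2)\int^x|f|^2dx'$.

\subsection{Depth of a perturbation}

The next lemma says that the difference of two reflection amplitudes is as
large as the depth of the first disagreement allows.

\begin{lemma}
\label{lem:depth}
Let two backgrounds have the same $(W,U)$ on $[x,\infty)$, but on no larger
half line. Then, along a suitable sequence of multipoles,
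\begin{equation}
\Phi[R_1-R_2]=b(x)\qquad\mbox{for } 0<\arg z<\pi/8 .
\end{equation}
Likewise $\Phi[L_1-L_2]=a(x)$ for black holes that agree on $(-\infty,x]$
and on no larger half line. One sequence can be chosen for any finite number
of such pairs.
\end{lemma}

\begin{proof}
We treat $R$; the other case is its mirror image. With $m_i=f_i'/f_i$ at
$x$,
\begin{equation}
R_1-R_2=\frac{-2i\omega\,(m_1-m_2)}{g^2\,(m_1-g'/g)(m_2-g'/g)} ,
\end{equation}
and $h(m_i-g'/g)\to2p$. So we must show that $\Phi[m_1-m_2]=0$. Fix a small
$\epsilon>0$, and let $n_i$ be the logarithmic derivative at $x$ of the
solution that vanishes at $x-\epsilon$. By (\ref{eq:grow}), $m_i-n_i$ is
exponentially small. Hence it suffices to show that $\Phi[d]=0$, where
$d=n_1-n_2$.

Regard $d$ as a function of two complex variables $\mu=-i\omega$ and $\nu$.
It is holomorphic and $O(|\mu|)$ in each of the following regimes:
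\begin{itemize}
\item[(A)] $\nu\to+\infty$, with $\mu/\nu$ in a compact part of the right
half plane;
\item[(B)] $\mu\to+\infty$, with $\zeta=\nu/\mu$ in a fixed complex
neighbourhood of $[0,1]$ on which $\re(1+\zeta^2W_i)\ge\frac12$.
\end{itemize}
Indeed, in both regimes the form
$\mu^{-1}\int[\,|\psi'|^2+(\mu^2+\nu^2W+U_0)|\psi|^2]$ on $[x-\epsilon,x]$ is
bounded and coercive relative to
$|\mu|^{-1}\int[\,|\psi'|^2+|\mu\psi|^2]$.

Let $\Pi$ be the product of the functions $d$ over the given pairs. Suppose
first that the maximum of $h\log|\Pi|$ over $1\le\mu/\nu\le2$ tends to zero
along some sequence of multipoles. By (A), each $\Phi[d]$ is nonpositive for
$\im z>0$. By Hartogs' lemma~\cite{horm}, it attains the value zero on the
segment $i[1,2]$. The maximum principle then gives $\Phi[d]=0$, as required.

Otherwise there is $c>0$ such that $|\Pi|\le e^{-c\nu}$ for all large
$\nu\in\mathbb N+\frac12$ and all $\mu\in[\nu,2\nu]$. We show that this is
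impossible. Fix a large real $\mu$ and consider $\Pi$ as a function of
$\zeta$, as in (B). It is at most $e^{-c\mu/2}$ at $n\approx\delta\mu$
equally spaced points of $[\frac12,\frac12+\delta]$. Between the first and
last of these points, its interpolating polynomial is at most
$2^ne^{-c\mu/2}$. By Hermite's formula, the interpolation error is at most
$(C\delta)^n$ times a power of $\mu$. For a small fixed $\delta$, both are
exponentially small in $\mu$. The two-constants theorem spreads this
smallness to a neighbourhood of $\zeta=0$. Thus
\begin{equation}
\Pi(\mu,\nu)=O(e^{-c'\mu})\qquad(\mu\to+\infty)
\label{eq:Pi}
\end{equation}
for every fixed $\nu$, with $c'>0$.

For each pair, $V_1-V_2$ can vanish on a left neighbourhood of $x$ for at
most one value of $\nu^2$. Fix a large real $\nu$ that avoids these values.
Then $n_i=\mu\coth\mu\epsilon+O(1)$ for $\re\mu\ge1$, so each $d$ is bounded
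and holomorphic in that half plane. By the Ahlfors--Heins
theorem~\cite{boas}, such a function is either zero or of the form
$e^{-\tau\mu}d_0$, where $\tau\ge0$, $d_0$ is bounded, and
$\mu^{-1}\log|d_0|\to0$ as $\mu\to+\infty$ outside a set of finite
logarithmic length. By (\ref{eq:Pi}), one of the factors $d$ is therefore
$O(e^{-\tau\mu})$ with $\tau>0$. The local Borg--Marchenko
theorem~\cite{simon} states that such a bound on $n_1-n_2$ forces $V_1=V_2$
within a distance $\min(\tau/2,\epsilon)$ of $x$. This contradicts the
choice of $\nu$.
\end{proof}

\section{Asymptotically flat backgrounds}
\label{sect:flat}

\begin{theorem}
\label{th:flat}
Consider two dirty black holes, or two stars, and fix $0<\theta<\pi/8$.
Suppose that, for every $K>0$, their lists of $\ell$th-multipole QNM
frequencies in
\begin{equation}
-\theta<\arg\omega<0 ,\qquad |\omega|<K\ell
\end{equation}
differ in only $o(\ell)$ entries as $\ell\to\infty$. Then $W_1=W_2$ and
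$U_1=U_2$ after a translation of $x$. The two spacetimes are isometric if
$s=0$ or $2$, and conformal if $s=1$.
\end{theorem}

The last sentence follows from the one before it. Indeed $W$ fixes the
conformal class and the exterior mass. The solution $\rho$ of $\rho''=U\rho$
is then fixed by its values in the exterior, and for $s\ne1$ this gives $r$
and $N=Wr^2$.

\subsection{Strings of modes}
\label{subsect:strings}

We need one fact about the vacuum, proved in Appendix~\ref{app:schw}. It
expresses the absence of TTMs near the real axis.

\begin{lemma}
\label{lem:schw}
For the Schwarzschild potential, $\Phi[B]$ is harmonic on a complex
neighbourhood of any compact interval of the positive $z$-axis. On that axis
it equals $I(-\infty,\infty)$ for $z^2\le\max W$, and it is negative for
$z^2$ slightly above $\max W$.
\end{lemma}

Choose $z_0>0$ small, and $z_1$ so large that $z_1^2$ exceeds $\max W$ for
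every reference involved. We work in a thin rectangle
\begin{equation}
\Omega=\{z_0<\re z<z_1,\ 0<\im z<\epsilon\} ,
\end{equation}
contained in $\arg z<\theta$. Let $a_0=\Phi[L]$ for the inner reference and
$b_0=\Phi[R]$ for the outer reference. By Lemma~\ref{lem:schw} and
(\ref{eq:I}), these are harmonic in $\Omega$ and continuous up to the real
axis. There each vanishes up to the top of its own barrier, and is negative
just beyond.

Consider a background whose $(W,U)$ is not that of Schwarzschild. Let
$(-\infty,y^-]$ and $[y^+,\infty)$ be the largest half lines on which it
agrees with its inner and outer references. (For a star only $y^+$ occurs.)
For a black hole $y^-<y^+$, since otherwise the two analytic references
would agree to infinite order at a point, and hence everywhere. Define the
harmonic functions
\begin{equation}
D=a(y^-)-a_0 ,\qquad E=b(y^+)-b_0 .
\end{equation}
Each is positive somewhere in $\Omega$, namely near the real axis just
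beyond the top of its reference barrier. For small real $z$,
\begin{equation}
D=-2I(-\infty,y^-) ,\qquad E=-2I(y^+,\infty) .
\label{eq:DE}
\end{equation}
As $z\to0$ the first has a finite negative limit. The second tends to
$-\infty$, because $\sqrt W\sim1/x$. Labelling the two backgrounds by $i$
and $j$, we may therefore choose $z_0$ so that
\begin{equation}
E_j<D_i<0\qquad\mbox{near } z_0 ,\qquad i,j=1,2 .
\label{eq:order}
\end{equation}
For stars we require only $E_j<0$.

In particular, the zero sets of $D$ and $E$ have zero area. Compare the
background with each reference by Lemma~\ref{lem:depth}, and use rule (i).
The result is
\begin{equation}
\Phi[L]=\max[a_0,a(y^-)]=a_0+D_+ ,\qquad
\Phi[R]=\max[b_0,b(y^+)]=b_0+E_+ .
\label{eq:LR}
\end{equation}
For a black hole, (\ref{eq:S}) and (\ref{eq:Tsmall}) then give
\begin{equation}
\Phi[S]=\Phi[L]+\Phi[R]=a_0+b_0+D_++E_+>-2u .
\label{eq:PhiS}
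\end{equation}
Thus the conjugates of the scaled QNM frequencies condense on the curves
$D=0$ and $E=0$. These are the strings created by the two edges of the
matter.

The following remark will be used twice.
\begin{quote}
$(*)$ If $X$ and $Y$ are any two of the functions $D_i$, $E_j$, and
$X_+-Y_+$ is harmonic in $\Omega$, then $X=Y$.
\end{quote}
Indeed, $X_+-Y_+$ vanishes near $z_0$, hence identically. So $X=Y$ on the
nonempty open set where $X>0$, hence throughout $\Omega$.

\subsection{Stars}

For two stars, the hypothesis and rule (ii) show that $\Phi[R_1]-\Phi[R_2]$
is harmonic. By (\ref{eq:LR}) and $(*)$, $E_1=E_2$. The second formula in
(\ref{eq:DE}) holds up to the top of the reference barrier, so
$I_1(y_1^+,\infty)=I_2(y_2^+,\infty)$ from $z_0$ up to the lower of the two
tops. There both integrals vanish, and so they vanish beyond. Since $z_0$
can be arbitrarily small, the sets $\{W_i>w\}\cap(y_i^+,\infty)$ have equal
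lengths for every $w>0$.

In the exterior $W=(1-2M_+/r)/r^2$ and
$x=r+2M_+\log(r-2M_+)+{\rm const}$. For small $w$, the outer solution of
$W(x)=w$ is therefore
\begin{equation}
x(w)=w^{-1/2}-M_+\log w+{\rm const}-\tfrac{15}{2}M_+^2\,w^{1/2}+O(w) .
\label{eq:xw}
\end{equation}
So the masses agree, and we translate $x$ to make the exteriors coincide.

Suppose that the two pairs $(W,U)$ still differ, and let $[x^+,\infty)$ be
the largest half line on which they agree. The point $x^+$ is not a centre,
since $W$ is unbounded only at a centre. By Lemma~\ref{lem:depth},
$\Phi[R_1-R_2]=b(x^+)$ is harmonic. But $R_1-R_2$ vanishes at every common
zero of $R_1$ and $R_2$, so $\Phi[R_1-R_2]-\Phi[R_2]$ is subharmonic. Hence
$-(E_2)_+$ is subharmonic. It attains its maximum, zero, at interior points
near $z_0$, and yet it is not constant. This contradiction proves
Theorem~\ref{th:flat} for stars.

\subsection{Black holes}

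We first identify the references. By rule (ii), $\Phi[J_1]-\Phi[J_2]$ is
harmonic in the whole sector $|\arg z|<\theta$. It equals $u_1-u_2$ in the
upper half, and therefore $I_1(-\infty,\infty)-I_2(-\infty,\infty)$ on the
real axis. This difference is thus real analytic for $z>0$. It vanishes for
large $z$, hence identically. Consequently the sets $\{W_i>w\}$ have equal
lengths. (Compare the use of trace invariants in Ref.~\cite{datchev}.) It
follows that $u_1=u_2\equiv u$, that $\Phi[J_1]=\Phi[J_2]$ in the whole
sector, and that
\begin{equation}
\Phi[S_1]=\Phi[S_2] .
\label{eq:S12}
\end{equation}
The inner solution of $W(x)=w$ is $2M_-\log w+{\rm const}+O(w)$. Together
with (\ref{eq:xw}), this gives the length of $\{W>w\}$ for small $w$ as
\begin{equation}
w^{-1/2}-(M_++2M_-)\log w+{\rm const}-\tfrac{15}{2}M_+^2\,w^{1/2}+O(w) .
\end{equation}
The coefficients fix $M_+$ and $M_-$, and the constant then fixes the
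relative position of the two references. After a translation, the two black
holes therefore have the same references, and the same $a_0$ and $b_0$.

Suppose that their pairs $(W,U)$ differ. Let $[x^-,x^+]$ be the smallest
interval outside which they agree.

Neither pair can be that of Schwarzschild. If the first were, it would equal
both references, and $\Phi[S_1]\le\max(a_0+b_0,-2u)$. By (\ref{eq:PhiS}),
$\Phi[S_2]$ exceeds this wherever $D_2>0$, contrary to (\ref{eq:S12}). So
(\ref{eq:LR}) and (\ref{eq:PhiS}) hold for both.

Next,
\begin{equation}
y_i^+>x^- ,\qquad y_i^-<x^+ ,\qquad i=1,2 .
\label{eq:overlap}
\end{equation}
Suppose for instance that $y_1^+\le x^-$. Then $y_1^-<x^-$, so that
$y_2^-=y_1^-$ and $D_2=D_1$. Also $y_2^+=x^+>y_1^+$, so that $E_2>E_1$.
Hence $\Phi[S_2]>\Phi[S_1]$ wherever $E_2>0$, again contrary to
(\ref{eq:S12}). The other three cases are alike.

Now consider two combinations that vanish at every common zero of $S_1$ and
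$S_2$:
\begin{align}
R_1S_2-R_2S_1&=R_1R_2\,(L_2-L_1)+R_1T_2^2-R_2T_1^2 ,\nonumber\\
L_2S_1-L_1S_2&=L_1L_2\,(R_1-R_2)+L_2T_1^2-L_1T_2^2 .
\label{eq:comb}
\end{align}
By Lemma~\ref{lem:depth}, $\Phi[L_2-L_1]=a(x^-)$ and
$\Phi[R_1-R_2]=b(x^+)$. Equations (\ref{eq:Tsmall}), (\ref{eq:LR}) and
(\ref{eq:overlap}) show that
\begin{equation}
\Phi[R_i]+a(x^-)>-2u ,\qquad \Phi[L_i]+b(x^+)>-2u .
\end{equation}
So in each line of (\ref{eq:comb}) the first term on the right has the
largest rate. Apply rule (ii), with $Y=S_2$ for the first line and $Y=S_1$
for the second. In view of (\ref{eq:PhiS}), both
\begin{equation}
\Phi[R_1]-\Phi[L_2]+a(x^-)\qquad\mbox{and}\qquad
\Phi[L_2]-\Phi[R_1]+b(x^+)
\end{equation}
are subharmonic. Since $a$ and $b$ are harmonic, so is
$\Phi[R_1]-\Phi[L_2]$, and hence $(E_1)_+-(D_2)_+$. By $(*)$, $E_1=D_2$.
In words, the outer end of one black hole would have to mirror the inner end
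of the other. This contradicts (\ref{eq:order}), and completes the proof of
Theorem~\ref{th:flat}.

\section{Cosmological horizons}
\label{sect:ds}

We turn to class (c), where no vacuum region is assumed. Multiplying the
metric by a constant, at fixed $t$, changes neither $W$ nor $U$, so the
scale cannot be recovered. The other ambiguities involve the functions
\begin{equation}
\rho_\pm=(1+\tau W)^{-1/4}
\exp\Big(\pm\beta\int_{-\infty}^x\frac{W\,dx'}{\sqrt{1+\tau W}}\Big) ,
\label{eq:twin}
\end{equation}
where $\beta\ne0$ and $\tau$ are real constants with $1+\tau W>0$.

\begin{theorem}
\label{th:ds}
Let two black holes with cosmological horizons have the same QNM frequencies
for each $\ell$ in a set with $\sum1/(\ell+1)=\infty$. Suppose that
$\kappa_-\ne\kappa_+$ for the first. If $s\ne1$, suppose also that the two
black holes have one surface gravity in common.

Then they have both in common. If $x$ is oriented in each so that
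$\kappa_-<\kappa_+$, then $W_1=W_2$ after a translation, so that the
spacetimes are conformal. For $s=0$ or $2$ there are two cases.
\begin{itemize}
\item[(1)] The event horizons have the same temperature. Then the metrics
agree up to a constant factor.
\item[(2)] The temperatures of the event and cosmological horizons are
interchanged. Then $r_1^{1-s}\propto\rho_-$ and $r_2^{1-s}\propto\rho_+$ for
some $\beta$ and $\tau$.
\end{itemize}
Conversely, for any $W$ of class (c), any pair of the form in (2) has the
same QNM frequencies for every $\ell$.
\end{theorem}

\subsection{Wronskian}

We regard $f$, $g$ and $J$ as functions of two complex variables,
$\mu=-i\omega$ and $\lambda$. Near $x=-\infty$ write $V=\sum_{j\ge1}V_jy^j$
and $f=e^{\mu x}\sum_{n\ge0}c_ny^n$, with $c_0=1$. With $\kappa=\kappa_-$,
\begin{equation}
4\kappa n(\mu+\kappa n)\,c_n=\sum_{j=1}^nV_j\,c_{n-j} .
\label{eq:frob}
\end{equation}
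The function $\hat f=f/\Gamma(1+\mu/\kappa)$ is entire in $(\mu,\lambda)$,
and of order at most one in $\mu$ (Appendix~\ref{app:growth}). At
$\mu=-\kappa$ its term $n=0$ disappears, and what remains is a solution
behaving as $e^{\kappa x}$:
\begin{equation}
\hat f(-\kappa,\lambda)=\frac{V_1}{4\kappa^2}\,f(\kappa,\lambda)
\equiv e(\lambda)\,f(\kappa,\lambda) .
\label{eq:anom}
\end{equation}
Here $e$ is a polynomial of degree exactly one. In the language of
Ref.~\cite{leung}, this is the first anomalous point, and it is miraculous
for just one $\lambda$. Such values are also known as pole-skipping points,
and have been used to recover Taylor coefficients of a metric at its
horizon~\cite{skip}.

For the dependence on $\lambda$ we use the Liouville variable
$\xi=\int_{-\infty}^x\sqrt W\,dx'$, which ranges over a finite interval
$(0,\Xi)$. A dot denotes $\partial_\xi$. The function $\chi=W^{1/4}\psi$
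obeys
\begin{equation}
\ddot\chi=(\lambda+P)\chi ,\qquad
P=\frac{\mu^2+U}{W}+W^{-1/4}\,\partial_\xi^2W^{1/4} ,
\label{eq:liou}
\end{equation}
and Wronskians are unchanged. Near $\xi=0$, $W=\kappa^2\xi^2[1+O(\xi^2)]$,
and $P$ differs from $(\mu^2/\kappa^2-\frac14)/\xi^2$ by an analytic
function. Put $F=W^{1/4}f$, $G=W^{1/4}g$ and $k=\sqrt\lambda$. For fixed
$\xi$, and $k\to\infty$ with $|\arg k|\le\pi/4$,
\begin{equation}
F=C_\mu\,k^{-1/2-\mu/\kappa}\,e^{k\xi}\,[1+O(1/k)] ,\qquad
\dot F=kF\,[1+O(1/k)] ,
\label{eq:bessel}
\end{equation}
with $C_\mu>0$, locally uniformly in real $\mu>-\kappa$. Moreover $F$ and
$\dot F$ are bounded by a power of $|k|$ times $e^{\xi\re k}$ for all large
$k$ with $\re k\ge0$ (Appendix~\ref{app:growth}). The same holds for $G$,
with $\kappa_+$ and $\Xi-\xi$ in place of $\kappa$ and $\xi$.

We can now show that $J_1=J_2$. For each $\ell$ in the given set, Hadamard's
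theorem gives $\hat J_2=C\,e^{c\mu}\hat J_1$. Since $J_i/2\mu\to1$ as
$\mu\to+\infty$, the factor $C\,e^{c\mu}$ is asymptotic to a ratio of the
gamma functions in (\ref{eq:Jhat}). Hence $C$ and $c$ do not depend on
$\ell$. The term $\mu\log\mu$ in Stirling's formula also shows that
$1/\kappa_-+1/\kappa_+$ is the same for both black holes.

Next we interpolate in the multipole, as in Refs.~\cite{ramm,daude}. For
fixed $\mu>0$, the difference $\hat J_2-C\,e^{c\mu}\hat J_1$ is an entire
function of exponential type in $\nu$, where $\lambda=\nu^2-(s-\frac12)^2$.
It is polynomially bounded on the imaginary axis. Unless it vanishes
identically, its zeros $\nu>1$ satisfy $\sum1/\nu<\infty$, by Carleman's
formula~\cite{boas}. Thus $\hat J_2=C\,e^{c\mu}\hat J_1$ for all $\mu$ and
$\lambda$.

If $s=1$, then $U=0$ and $J(\mu,0)=2\mu$. The first negative zero of
$\hat J(\mu,0)$ is then at minus the smaller surface gravity, which is
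therefore shared. So for every $s$ one surface gravity is shared, and hence
both are. The gamma functions cancel, and
\begin{equation}
J_1(\mu,\lambda)=J_2(\mu,\lambda)\equiv J(\mu,\lambda) .
\end{equation}
Reversing $x$ does not alter $J$, so from now on
$\kappa=\kappa_-<\kappa_+$ for both black holes.

\subsection{Total-transmission modes}

The TTMs are the zeros of $B(\mu,\lambda)=[f(-\mu),g(\mu)]$, which is
holomorphic for $-\kappa_+<\re\mu<\kappa$. By (\ref{eq:unit}),
\begin{equation}
B_i(\mu,\lambda)\,B_i(-\mu,\lambda)
=J(\mu,\lambda)\,J(-\mu,\lambda)+4\mu^2 .
\label{eq:BB}
\end{equation}
The spectrum thus fixes each TTM up to $\mu\mapsto-\mu$. For a single
$\lambda$ this is the ambiguity of Refs.~\cite{leung,zworski,korotyaev}. We
show that almost none of it survives when $\lambda$ varies.

Let $\mu\in(-\kappa_+,\kappa)$ be real. At a zero of $B(\mu,\cdot)$, the
solution $\phi=f(-\mu)$ is proportional to $g(\mu)$. Then $W|\phi|^2$ is
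integrable and $\im(\phi^*\phi')$ vanishes at both ends. Integrating
$\im(\phi^*\phi')'=(\im\lambda)W|\phi|^2$ shows that $\lambda$ is real. The
zero is simple, since $\partial_\lambda B=\int Wf(-\mu)g(\mu)\,dx\ne0$. In
the same way, the zeros of $J(\mu,\cdot)$ are simple for $\mu>0$.

The zeros of $B$ therefore lie on disjoint real-analytic curves
$\lambda(\mu)$. A curve cannot escape to $+\infty$ at an interior point of
the interval, by (\ref{eq:bessel}). It cannot escape to $-\infty$ either:
the number of nodes of $\phi$ is finite and constant along it, whereas Sturm
comparison would make that number diverge. So each curve extends over all of
$(-\kappa_+,\kappa)$.

Since $B_i(0,\lambda)=J(0,\lambda)$, the curves of the two black holes are
paired by their values at $\mu=0$. By (\ref{eq:BB}) and analyticity, each
pair satisfies either $\lambda_2(\mu)=\lambda_1(\mu)$ or
$\lambda_2(\mu)=\lambda_1(-\mu)$ throughout $|\mu|<\kappa$. Call the pair
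{\em reversed\/} if only the second relation holds.

\begin{lemma}
\label{lem:one}
At most one pair is reversed.
\end{lemma}

\begin{proof}
Follow a reversed pair as $\mu\uparrow\kappa$. Because $\kappa<\kappa_+$,
the curve $\lambda_2(\mu)$ has the finite limit
$\lambda_*=\lambda_1(-\kappa)$. Along the curve
$[\hat f_2(-\mu),g_2(\mu)]=0$, so (\ref{eq:anom}) gives
\begin{equation}
e_2(\lambda_*)\,J(\kappa,\lambda_*)=0 .
\end{equation}
On the other hand, $B_1(-\kappa,\lambda_*)=0$ says that $f_1(\kappa)$ is
proportional to $g_1(-\kappa)$. The latter is independent of $g_1(\kappa)$,
again because $\kappa<\kappa_+$. Hence $J(\kappa,\lambda_*)\ne0$, and
$\lambda_*$ is the unique root of $e_2$. Distinct curves $\lambda_1$ have
distinct values at $-\kappa$, so only one can qualify.
\end{proof}

Fix $\mu\in(0,\kappa)$. If there is a reversed pair, put
$\lambda_\pm=\lambda_1(\pm\mu)$; otherwise put $\lambda_\pm=0$. The
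functions $B_i$ have order at most $\frac12$ in $\lambda$. Lemma
\ref{lem:one} and Hadamard's theorem therefore give
\begin{equation}
(\lambda-\lambda_+)\,B_2=C\,(\lambda-\lambda_-)\,B_1 ,
\label{eq:B12}
\end{equation}
with $C$ depending only on $\mu$.

\subsection{SUSY transformation}

We convert (\ref{eq:B12}) into a differential operator, adapting the
Liouville-type argument of Bennewitz~\cite{simon}. By (\ref{eq:bessel}),
$J=2kF_iG_i\,[1+O(1/k)]$. Hence $\Xi_1=\Xi_2$, and at equal values of $\xi$,
\begin{equation}
F_2/F_1=\gamma+O(1/k) ,\qquad G_2/G_1=\gamma^{-1}+O(1/k) ,
\end{equation}
with $\gamma>0$ independent of $\xi$. Define $\alpha$ and $\eta$ by
\begin{align}
\alpha&=\frac{\gamma}{J}\,
\big[C(\lambda-\lambda_-)F_2G_1-(\lambda-\lambda_+)G_2F_1\big] ,\nonumber\\
\lambda+\eta&=\frac{\gamma}{J}\,
\big[(\lambda-\lambda_+)G_2\dot F_1-C(\lambda-\lambda_-)F_2\dot G_1\big] .
\label{eq:alpha}
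\end{align}
At a zero of $J$ one has $G_i=-(B_i/2\mu)F_i$, so both brackets vanish by
(\ref{eq:B12}). Thus $\alpha$ and $\eta$ are entire in $\lambda$, of order
at most $\frac12$. On the imaginary $\lambda$-axis,
\begin{equation}
\alpha=\tfrac12k\,(C\gamma^2-1)+O(1) ,\qquad
\eta=\tfrac12\lambda\,(C\gamma^2-1)+O(k) .
\end{equation}
By the Phragm\'en--Lindel\"of and Liouville theorems, $\alpha$ is
independent of $\lambda$. This forces $C\gamma^2=1$, and then $\eta$ is
independent of $\lambda$ as well. The operator
$A=\alpha\,\partial_\xi+\lambda+\eta$ satisfies
\begin{equation}
AF_1=\gamma^{-1}(\lambda-\lambda_-)F_2 ,\qquad
AG_1=\gamma\,(\lambda-\lambda_+)G_2 .
\end{equation}
So it maps solutions of (\ref{eq:liou}) for the first black hole to
solutions for the second, and multiplies Wronskians by
$(\lambda-\lambda_+)(\lambda-\lambda_-)$.

Insert $A\chi$ into the second equation. The coefficients of $\lambda\chi$,
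$\dot\chi$ and $\chi$ give, respectively,
\begin{equation}
P_2-P_1=2\dot\alpha ,\qquad
\ddot\alpha+2\dot\eta=2\alpha\dot\alpha ,\qquad
\alpha\dot P_1+2\dot\alpha(P_1-\eta)+\ddot\eta=0 .
\label{eq:inter}
\end{equation}
Write $\lambda_\pm=\sigma\pm\delta$. The statement about Wronskians reads
\begin{equation}
(\lambda+\eta)(\lambda+\eta+\dot\alpha)-\alpha^2(\lambda+P_1)
-\alpha\dot\eta=(\lambda-\sigma)^2-\delta^2 .
\label{eq:det}
\end{equation}
With $P_{\rm av}=\frac12(P_1+P_2)=P_1+\dot\alpha$, this is equivalent to
\begin{equation}
\eta=\tfrac12(\alpha^2-\dot\alpha)-\sigma ,\qquad
\alpha^2(P_{\rm av}+\sigma)
=\tfrac14\alpha^4+\tfrac12\alpha\ddot\alpha-\tfrac14\dot\alpha^2+\delta^2 .
\label{eq:key}
\end{equation}
These are the relations of second-order SUSY~\cite{andrianov}, with
$-\lambda$ in the role of the energy. We now use the fact that they hold for
every $\mu\in(0,\kappa)$.

Suppose first that no pair is reversed. Then $B_2=CB_1$, and
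(\ref{eq:alpha}) exhibits the constant $\alpha$ as $\lambda$ times an entire
function. Hence $\alpha=0$, and $P_1=P_2$ for all these $\mu$. So $W$ and
$U$ agree as functions of $\xi$, and therefore as functions of
$x=\int d\xi/\sqrt W$ after a translation. The equation $\rho''=U\rho$ has
only one solution bounded at $-\infty$, up to a factor, so
$\rho_1\propto\rho_2$.

Suppose next that one pair is reversed, so that $\delta\not\equiv0$. By
(\ref{eq:alpha}), $\alpha=O(\xi)$ at $\xi=0$. The first equation in
(\ref{eq:inter}) then gives
\begin{equation}
\alpha=\alpha_0(\xi)+\mu^2\alpha_1(\xi) ,\qquad
\alpha_1=\frac12\int_0^\xi\Big(\frac1{W_2}-\frac1{W_1}\Big)d\xi' ,
\end{equation}
with $\alpha_0$ and $\alpha_1$ smooth at $\xi=0$. Letting $\xi\to0$ in
(\ref{eq:key}) yields
\begin{equation}
\delta^2=\mu^2\,\dot\alpha(0)^2/\kappa^2 ,
\label{eq:delta}
\end{equation}
a polynomial of degree at most three in $\mu^2$. At any $\xi$ with
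$\alpha_1\ne0$, (\ref{eq:key}) now expresses $\sigma$ as a rational function
of $\mu^2$. At infinity this rational function behaves as
$\frac14\alpha_1^2\mu^4+O(\mu^2)$. But $\sigma$ does not depend on $\xi$, so
$\alpha_1^2$ takes at most one nonzero value. Since $\alpha_1$ is continuous
and vanishes at $\xi=0$, it vanishes identically. Thus $W_1=W_2\equiv W$ in
this case too.

Now $\alpha$ is independent of $\mu$, and (\ref{eq:delta}) becomes
$\delta^2=4\beta^2\mu^2$, with $\beta=\dot\alpha(0)/2\kappa\ne0$. By
(\ref{eq:key}), $\sigma=\sigma_0+\tau\mu^2$ with real constants $\sigma_0$
and $\tau$. The coefficient of $\mu^2$ in (\ref{eq:key}) gives
$\alpha^2(1/W+\tau)=4\beta^2$. Hence $1+\tau W>0$ and
\begin{equation}
\alpha=2\beta\sqrt{W/(1+\tau W)} .
\label{eq:alphaW}
\end{equation}
The remaining part of (\ref{eq:key}) says that
$|\alpha|^{1/2}\exp(\mp\frac12\int\alpha\,d\xi)$ solves (\ref{eq:liou}) at
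$\mu=0$, $\lambda=\sigma_0$, with the upper sign for the first black hole
and the lower for the second. Multiplied by $W^{-1/4}$, these solutions are
proportional to the functions $\rho_\mp$ of (\ref{eq:twin}). So
$[\rho_-,\rho_1]'=\sigma_0W\rho_-\rho_1$. This Wronskian vanishes at both
ends and $\rho_-\rho_1>0$, so $\sigma_0=0$. Therefore $\rho_1\propto\rho_-$,
and likewise $\rho_2\propto\rho_+$.

For $s\ne1$, the ratio $r(+\infty)/r(-\infty)$ is thus the same for both
black holes if no pair is reversed, and is inverted otherwise. The event
horizons lie at the same end in the first case, and at opposite ends in the
second. These are cases (1) and (2) of Theorem~\ref{th:ds}.

For the converse, start from (\ref{eq:twin}). Define $\alpha$ by
(\ref{eq:alphaW}), put $\sigma=\tau\mu^2$ and $\delta=2\beta\mu$, and define
$\eta$ by (\ref{eq:key}). Reversing the last computation gives
(\ref{eq:det}) and the first two equations of (\ref{eq:inter}). The
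derivative of (\ref{eq:det}) gives the third. So $A$ maps solutions to
solutions. For $\mu>0$, the leading powers of $\xi$ and $\Xi-\xi$ show that
\begin{equation}
AF_1=(\lambda-\sigma+\delta)F_2 ,\qquad
AG_1=(\lambda-\sigma-\delta)G_2 .
\end{equation}
Comparison with (\ref{eq:det}) gives $J_1=J_2$. This completes the proof of
Theorem~\ref{th:ds}.

\section{Examples}
\label{sect:ex}

The simplest partners in case (2) have $\tau=0$. Their potentials are
\begin{equation}
V_{1,2}=\lambda W+\beta^2W^2\mp\beta W' ,
\end{equation}
and $A$ acts on $\psi$ as a multiple of $\partial_x+\beta W+\lambda/2\beta$.
This is a strictly isospectral transformation of the kind found in
Ref.~\cite{leung}, generated by a TTM at $\omega^2=-\lambda^2/4\beta^2$. It
has the form that Chandrasekhar used to relate the axial and polar
perturbations of one black hole~\cite{chand}. Here it relates the same field
on two different spacetimes, for every multipole at once. The two are not
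isometric even after rescaling, since the ratio of the event-horizon
temperature to the cosmological one is inverted.

The second example shows that the hypothesis on the surface gravities cannot
be dropped when $s=0$ or $2$. Let $0<v<1$ and
$H=\kappa_-^{-2}(1-v)+\kappa_+^{-2}v$, and define a background of class (c)
by
\begin{equation}
dx=\frac{\sqrt H\,dv}{2v(1-v)} ,\qquad W=\frac{4v(1-v)}{H} ,\qquad
\rho=H^{1/4} .
\end{equation}
The potentials are of Natanzon type~\cite{natanzon}. For $\phi=\psi/\rho$,
(\ref{eq:kg}) becomes
\begin{equation}
[2v(1-v)\partial_v]^2\phi=[\mu^2H+4\lambda v(1-v)]\,\phi .
\end{equation}
This is a hypergeometric equation, with exponents $\pm\mu/2\kappa_-$ at
$v=0$, $\pm\mu/2\kappa_+$ at $v=1$, and
$\frac12\pm\sqrt{\frac14-\lambda}$ at infinity. Put
$2/\kappa_0=1/\kappa_-+1/\kappa_+$. By Gauss's connection formula, $\hat J$
is a nonvanishing factor times
$\prod_\pm1/\Gamma(\frac12+\mu/\kappa_0\pm\sqrt{\frac14-\lambda})$. The QNM
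frequencies are therefore
\begin{equation}
\omega=\kappa_0\Big[\pm\sqrt{\lambda-\tfrac14}-i\,(n+\tfrac12)\Big] ,
\qquad n=0,1,2,\ldots .
\end{equation}
Varying $\kappa_-/\kappa_+$ at fixed $\kappa_0$ gives a continuous family of
black holes with different temperatures and identical spectra for all
$\ell$.

\section{Discussion}
\label{sect:disc}

\subsection{Summary}

A single potential on the line is not determined by its QNMs. The multipoles
of a spacetime, however, share the two functions $W$ and $U$, and this
removes almost all of the freedom. With vacuum at both ends, or with a
regular centre, nothing is left. Between two arbitrary analytic horizons at
given, different temperatures, only one SUSY transformation can survive, and
it exchanges the roles of the horizons.

For a perfect-fluid star, the Einstein equations give the density and
pressure in terms of the metric. Theorem~\ref{th:flat} thus implies that the
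axial modes of one star determine its equation of state up to the central
pressure.

\subsection{Limitations}

Both theorems concern exact frequencies, labelled by $\ell$, for infinitely
many multipoles. They give no estimate for finite or noisy data, a question
made delicate by the instability of high overtones~\cite{jaramillo}.
Theorem~\ref{th:flat} does not cover matter that extends to the horizon or
to infinity. Theorem~\ref{th:ds} does not cover horizons at equal
temperatures, where the proof of Lemma~\ref{lem:one} fails. Rotation is not
treated.

\appendix

\section{Reflection by the Schwarzschild barrier}
\label{app:schw}

We prove Lemma~\ref{lem:schw}. A translation of $x$ multiplies $B$ by an
exponential that has unit modulus on the real axis. So we may take $2M=1$,
$x=r+\log(r-1)$ and $W=(r-1)/r^3$, with $\max W=4/27$.

For $0<c<\pi$, the line $\im x=c$ is the image of the curve
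$r=1+(c-\vartheta)e^{i\vartheta}/\sin\vartheta$, $0<\vartheta<c$. Hence $W$
and $U$ are analytic in the strip $0\le\im x<\pi$. Put $\varphi=\arg r$, and
note that $\vartheta=\arg(r-1)>\varphi$. We have $\varphi<\pi/2$, since
$\re r\le0$ would give $\im x\ge\im r+\pi-\arctan(\im r)>\pi$. Therefore
\begin{equation}
-\pi<\arg W=\vartheta-3\varphi<\pi .
\end{equation}
So $W$ is real only where $\vartheta=3\varphi$, with $0<\varphi<\pi/3$.
There the sine rule gives
\begin{equation}
W=\frac{4\cos^2\varphi}{(4\cos^2\varphi-1)^3}>\frac4{27} ,\qquad
\im x=3\varphi+\frac{\sin3\varphi}{2\cos\varphi}<\pi .
\end{equation}
On this locus $\im x\to\pi$ forces $\varphi\to\pi/3$ and $W\to\infty$. Thus,
given a compact interval of positive $z$, we can choose $c$ so that $W-z^2$
avoids $(-\infty,0]$ on the whole line $\im x=c$. If $z^2\le4/27$, every $c$
will do.

On that line take $\re p>0$. Then $p\to iz$ on the left, where $\arg W\to c$,
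and $p\to-iz$ on the right, where $\arg W<0$. Far out, bend the two ends of
the line upward, into rays with directions $e^{3\pi i/4}$ and $e^{i\pi/4}$.
On the resulting path, traversed from left to right, $\re(p\,dx)/|dx|$ has a
positive lower bound. This persists for $z$ in a complex neighbourhood of
the interval.

Equation (\ref{eq:wkb}) now applies, with $\bar f\propto\psi_+$ and
$g\propto\psi_-$. It gives
\begin{equation}
\Phi[B]=\re\Big[2izx+\int^x(p-iz)\,dx'+\int_x(p+iz)\,dx'\Big] ,
\end{equation}
where the integrals run over the parts of the path before and after any one
of its points $x$. This is harmonic in $z$. For real $z$ the ends may be
straightened again, and $\Phi[B]=\int_{\im x=c}\re p\,dx-2zc$. If
$z^2\le4/27$, let $c\to0$ to obtain $I(-\infty,\infty)$. The maximum of $W$
is nondegenerate, so this integral vanishes linearly as $z^2\uparrow4/27$.
Being real analytic in $z$, the rate is negative just beyond.

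\section{Growth of the outgoing solutions}
\label{app:growth}

First consider the dependence on $\mu$ in class (c). If $\mu$ is at a
distance at least $\kappa/4$ from the points $-\kappa,-2\kappa,\ldots$, then
(\ref{eq:frob}) gives $n|c_n|\le\kappa^{-2}\sum_j|V_j||c_{n-j}|$. Hence
\begin{equation}
\sum_n|c_n|y^n\le\exp\Big(\kappa^{-2}\sum_j|V_j|\,y^j/j\Big)
\end{equation}
for small $y$. By Gronwall's inequality, $f$ and $f'$ at fixed $x$ are then
$O(e^{C|\mu|})$, locally uniformly in $\lambda$. The poles of the $c_n$ are
simple, and are cancelled by $1/\Gamma(1+\mu/\kappa)$. The maximum principle
in the excluded discs shows that $\hat f$ and $\hat f'$ are entire, of order
at most one in $\mu$. The same then holds for $\hat J$.

Next let $q=\mu/\kappa>-1$ be real. Up to a positive factor independent of
$\lambda$, $F$ solves a Volterra equation
\begin{equation}
F(\xi)=F_0(\xi)+\int_0^\xi{\cal K}(\xi,t)\,
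\Big[P(t)-\frac{q^2-\frac14}{t^2}\Big]F(t)\,dt .
\end{equation}
The bracket is bounded on $(0,\xi]$, and in terms of modified Bessel
functions,
\begin{equation}
F_0=\Gamma(1+q)\,(2/k)^q\sqrt\xi\,I_q(k\xi) ,\qquad
{\cal K}=\sqrt{\xi t}\,[I_q(k\xi)K_q(kt)-K_q(k\xi)I_q(kt)] .
\end{equation}
Put $\langle t\rangle=t/(1+|k|t)$ and choose $q'$ with $|q|<q'<q+2$. For
$\re k\ge0$ and $t\le\xi$, the standard bounds on Bessel functions give
\begin{equation}
|F_0|\le C\langle\xi\rangle^{1/2+q}e^{\xi\re k} ,\qquad
|{\cal K}|\le C\langle\xi\rangle^{1/2+q'}\langle t\rangle^{1/2-q'}
e^{(\xi-t)\re k} .
\end{equation}
A derivative in $\xi$ costs a factor $1/\langle\xi\rangle$. In the supremum
norm weighted by the bound on $F_0$, the integral operator is $O(1/|k|)$,
locally uniformly in $q$. Iteration, together with the asymptotic form of
$I_q$, gives (\ref{eq:bessel}) and the bound stated after it.

\end{document}
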